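\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{prp}{Proposition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Simplicial volume of Davis manifolds]{On the simplicial volume of the Davis manifold of a flag sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Gromov asked whether a closed aspherical manifold with nonzero Euler characteristic must have positive simplicial volume. For the Davis manifold of a flag sphere, the Euler characteristic is a multiple of the last entry of the $\gamma$-vector. We give a condition on the graph of the sphere, in terms of the inertia of a symmetric matrix, under which the Davis manifold satisfies $\|M\|\geq |\chi(M)|/d!$, where $d=\dim M$.

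The condition holds for a twelve-vertex $3$-sphere singled out by Milizia, and this settles the smallest undecided case of Gromov's question for four-dimensional Davis manifolds. It also holds for the duals of all flag nestohedra. Further, we answer the question for every flag $3$-sphere with at most twelve vertices.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{simplicial volume} $\|M\|$ of a closed oriented manifold, defined by Gromov \cite{Gr82}, is the infimum of $\sum |a_i|$ over all real singular cycles $\sum a_i\sigma_i$ representing the fundamental class. Gromov \cite{Gr93} asked whether
\begin{equation}\label{eq:question}
\chi(M)\neq 0 \quad\Longrightarrow\quad \|M\|>0
\end{equation}
whenever $M$ is aspherical. A stronger form of the question asks for a bound $|\chi(M)|\leq c\,\|M\|$ with $c$ depending only on the dimension. See \cite{LMR} for a survey.

A large supply of aspherical manifolds comes from combinatorics. As we recall in Section \ref{sec:davis}, a flag triangulation $L$ of the $(d-1)$-sphere with $n$ vertices determines a closed aspherical $d$-manifold $M_L$, its \emph{Davis manifold} \cite{D}. When $d$ is even,
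\[ \chi(M_L)=(-1)^{d/2}\,2^{n-d}\,\gamma_{d/2}(L),\]
where $\gamma_{d/2}$ is the last entry of the $\gamma$-vector \cite{CD,Gal}. If $L$ has no induced $4$-cycle, then $\pi_1(M_L)$ is hyperbolic and $\|M_L\|>0$ by \cite{Min}. For smooth nonpositively curved $4$-manifolds, \eqref{eq:question} is the subject of a preprint of Kim and Wan \cite{KW}, but four-dimensional Davis manifolds need not carry such a metric \cite{DJL}.

Milizia \cite{Mil} has studied \eqref{eq:question} for Davis manifolds. He shows that positive simplicial volume pulls back along simplicial maps of nonzero degree, so that one only has to examine spheres that are minimal with respect to such maps. Among flag $3$-spheres with $\gamma_2>0$, his computer searches found two minimal ones. The first is the join of two pentagons, whose Davis manifold is a product of hyperbolic surfaces. The second has twelve vertices and also appears in work of Venturello \cite{Ven}. We denote it by $T$. To our knowledge, it has remained open whether $\|M_T\|>0$. Our first goal is to show that it is, and we do so by means of the following notion.

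\begin{defn}[Reflection matrix]\label{def:matrix}
Let $L$ be a $(d-1)$-dimensional flag complex with vertex set $V$. A \emph{reflection matrix} for $L$ is a real symmetric matrix $B=(B_{uv})_{u,v\in V}$ such that:
\begin{itemize}
\item $B_{vv}>0$ for every vertex $v$,
\item $B_{uv}=0$ for every edge $uv$ of $L$, and
\item $B$ has exactly $d$ positive eigenvalues.
\end{itemize}
We say $B$ is \emph{obtuse} if all its off-diagonal entries are nonpositive.
\end{defn}

A face with $d$ vertices indexes a positive definite submatrix, so the third condition says that $B$ has as few positive eigenvalues as the first two permit.

\begin{thm}\label{thm:main}
Let $L$ be a flag $(d-1)$-sphere, $d\geq 2$, with a reflection matrix $B$.
\begin{itemize}
\item[a)] If $B$ is obtuse, then $\|M_L\|\geq |\chi(M_L)|/d!$.
\item[b)] If $L$ has an odd number of facets, then $\|M_L\|>0$.
\end{itemize}
\end{thm}

The proof occupies Sections \ref{sec:flat} and \ref{sec:euler}. The matrix $B$ gives a flat vector bundle over $M_L$ with an indefinite form. We compute the Euler number of a maximal positive subbundle, and we bound that number by the simplicial volume.

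Each ingredient has a history. Representations of Coxeter groups defined by such matrices go back to Tits and Vinberg \cite{Vin}; for indefinite signatures see \cite{DGK,LM}. Bounds on Euler numbers of flat bundles originate with Milnor \cite{Milnor} and Sullivan \cite{Sul}. Gromov \cite{Gr82} and Bucher-Karlsson \cite{Bu} proved that the characteristic classes of flat bundles with real algebraic structure group are bounded. We need a constant that does not grow with the rank of the flat bundle, so we give a direct argument that follows Sullivan's idea of counting zeros of a section.

In Section \ref{sec:examples} we construct obtuse reflection matrices, with the following result. Let $\mathcal{C}$ be the smallest class of flag spheres that contains the $0$-sphere and $T$ and is closed under joins and edge subdivisions.

\begin{thm}\label{thm:class}
Every $(d-1)$-sphere $L\in\mathcal{C}$ with $d\geq 2$ satisfies $\|M_L\|\geq |\chi(M_L)|/d!$. In particular, $\|M_T\|\geq 32/3$.
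\end{thm}

Volodin \cite{Vol} showed that the sphere dual to any flag nestohedron is obtained from an octahedral sphere by edge subdivisions. Thus Theorem \ref{thm:class} establishes the stronger form of Gromov's question for all these spheres, including the duals of permutahedra and associahedra. Positivity for many of them was already known from maps of nonzero degree; see Gaifullin \cite{Gai}.

Section \ref{sec:small} shows that the two minimal spheres account for all small cases.

\begin{thm}\label{thm:small}
If $L$ is a flag $3$-sphere with at most twelve vertices and $\chi(M_L)\neq 0$, then $\|M_L\|>0$.
\end{thm}

We do not settle \eqref{eq:question} for all Davis manifolds, even in dimension four. Section \ref{sec:further} discusses what remains.

\section{Davis manifolds}\label{sec:davis}

We first fix notation; see \cite{D} for background. A simplicial complex is \emph{flag} if its faces are the cliques of its graph. All our spheres are piecewise linear, and the empty set counts as a face.

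Let $L$ be an oriented flag $(d-1)$-sphere with vertex set $V$, where $|V|=n$. Its Davis manifold is the cubical complex
\[ M_L=\bigl\{x\in[-1,1]^V : \{v: |x_v|<1\}\in L\bigr\}.\]
This is a closed, connected, orientable, aspherical $d$-manifold, and changing the sign of one coordinate reverses its orientation. The \emph{chamber} $C=M_L\cap[0,1]^V$ is a union of cubes $[0,1]^\sigma$, one for each facet $\sigma$ of $L$, the coordinates outside $\sigma$ being equal to $1$. We always list the vertices of a facet in an order that agrees with the orientation of $L$. The coordinates on these cubes then orient $C$, and hence $M_L$.

Let $W$ be the right-angled Coxeter group with generators $s_v$, $v\in V$, in which $s_u$ and $s_v$ commute when $uv$ is an edge. The universal cover of $M_L$ is
\[ X=(W\times C)/\!\sim, \qquad (w,x)\sim(ws_v,x) \mbox{ if } x_v=0,\]
and $M_L=X/\Gamma$, where $\Gamma$ is the kernel of $W\to(\Z/2)^V$.

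A face $F$ of $L$ accounts for $2^{n-|F|}$ cubes of dimension $|F|$ in $M_L$, which gives the following.

\begin{obs}\label{obs:chi}
We have $\chi(M_L)=2^n\sum_{F\in L}(-1/2)^{|F|}$.
\end{obs}

For $d=4$ this equals $2^{n-4}\gamma_2(L)$, where $\gamma_2(L)=f_1-5n+16$ and $f_1$ is the number of edges.

The next lemma is due to Milizia \cite{Mil}. We include its short proof.

\begin{lem}[Maps of nonzero degree]\label{lem:degree}
Let $\phi:L\to L'$ be a simplicial map of nonzero degree between flag $(d-1)$-spheres. If $\|M_{L'}\|>0$, then $\|M_L\|>0$.
\end{lem}

\begin{proof}
Suppose $L'$ has $n'$ vertices, and note that $\phi$ is onto. Define $\Phi:M_L\to M_{L'}$ by $\Phi(x)_u=\prod_{\phi(v)=u}x_v$. Take an interior point of a cube $[0,1]^{\sigma'}$. Each facet $\sigma$ with $\phi(\sigma)=\sigma'$ contributes $2^{n-n'}$ preimages of this point, and there are no others. These preimages differ by even numbers of sign changes, so at each of them the local degree of $\Phi$ is that of $\phi$ on $\sigma$. Hence $\deg\Phi=2^{n-n'}\deg\phi\neq0$, and $\|M_L\|\geq|\deg\Phi|\,\|M_{L'}\|>0$.
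\end{proof}

\section{Positive subbundles of flat bundles}\label{sec:flat}

Let $U$ be a finite-dimensional real vector space with a symmetric bilinear form $B$ having exactly $d$ positive eigenvalues. We allow $B$ to be degenerate. A \emph{positive $d$-plane} is a $d$-dimensional subspace on which $B$ is positive definite.

If $E$ is a positive $d$-plane, then $U=E\oplus E^\perp$ and $B$ is negative semidefinite on $E^\perp$. Let $\Pi_E$ be the projection onto $E$ along $E^\perp$, and put
\[ R_E(t)=\Pi_E+t(1-\Pi_E), \qquad 0\leq t\leq 1.\]
This map shrinks only the component in $E^\perp$, so $B(R_E(t)y,R_E(t)y)\geq B(y,y)$ for all $y\in U$.

\begin{obs}\label{obs:planes}
The map $R_E(t)$ carries each positive $d$-plane isomorphically onto a positive $d$-plane. In particular, $\Pi_E$ carries it isomorphically onto $E$, and the space of positive $d$-planes is connected.
\end{obs}

Now consider a flat vector bundle with fiber $U$ whose holonomy preserves $B$. A \emph{positive subbundle} is a continuous choice of a positive $d$-plane in each fiber; it need not be flat. By Observation \ref{obs:planes}, any two positive subbundles of the same flat bundle are isomorphic.

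\begin{prp}\label{prp:bound}
Let $M$ be a closed oriented $d$-manifold, $d\geq 2$, and let $\mathcal{E}$ be an oriented positive subbundle of such a flat bundle over $M$. Then the Euler number of $\mathcal{E}$ satisfies
\[ |e(\mathcal{E})|\leq d!\,\|M\|.\]
\end{prp}

\begin{proof}
Let $z=\sum a_\sigma\sigma$ be a real fundamental cycle. We must show $|e(\mathcal{E})|\leq d!\sum|a_\sigma|$.

We first arrange for each simplex to have distinct vertices. Let $K$ be the finite $\Delta$-complex whose $k$-simplices are the pairs $(\tau,c)$, where $\tau$ is a singular $k$-simplex occurring as a face of a simplex of $z$, and $c:\{0,\ldots,k\}\to\{0,\ldots,d\}$ is injective. Faces are taken in both entries. Averaging over $c$ commutes with the boundary map, so
\[ z'=\frac{1}{(d+1)!}\sum_{\sigma,c}a_\sigma(\sigma,c)\]
is a cycle of $K$. It has the same $\ell^1$-norm as $z$, and the natural map $K\to M$ sends it to $z$.

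Pull the flat bundle back to $K$. We will build a new positive subbundle $\mathcal{E}'$ over $K$, together with a section $\xi$ of its dual. At each vertex choose a positive $d$-plane and a linear functional on that plane. Over a simplex with ordered vertices $q_0,\ldots,q_k$, parallel transport identifies all fibers with $U$. Write $E_i$ and $\xi_i$ for the choices at $q_i$. Suppose $E_r$ and $\xi_r$ have been defined for all $r$ in the face opposite $q_0$. At the point $q=(1-t)q_0+tr$, define
\begin{equation}\label{eq:cone}
E_q=R_{E_0}(t)E_r,\qquad
\xi_q\bigl(R_{E_0}(t)y\bigr)=(1-t)\,\xi_0(\Pi_{E_0}y)+t\,\xi_r(y)\quad (y\in E_r).
\end{equation}
At $t=0$ this gives $(E_0,\xi_0)$ for every $r$, and at $t=1$ it gives $(E_r,\xi_r)$. By induction on $k$, the construction is continuous and agrees on common faces.

Iterating the cone construction parametrizes the simplex by the cube $[0,1]^k$, where $t_j$ is the parameter of the cone with apex $q_{j-1}$. Over this cube, $\mathcal{E}'$ is trivialized by
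\[ E_k\ni y\longmapsto R_{E_0}(t_1)R_{E_1}(t_2)\cdots R_{E_{k-1}}(t_k)\,y.\]
In this trivialization $\xi$ is a map $f:[0,1]^k\to E_k^*\cong\R^d$. Setting $t_{k+1}=0$, we find from \eqref{eq:cone} that
\begin{equation}\label{eq:multi}
f(t)=\sum_{j=0}^k t_1\cdots t_j(1-t_{j+1})\;\xi_j\circ\Pi_{E_j}\circ R_{E_{j+1}}(t_{j+2})\circ\cdots\circ R_{E_{k-1}}(t_k),
\end{equation}
where empty products and compositions are identities.

We draw two conclusions from \eqref{eq:multi}. First, the scalar coefficients add up to $1$, and each $\xi_j$ is composed with an isomorphism $E_k\to E_j$. So for fixed $t$ the linear map $(\xi_0,\ldots,\xi_k)\mapsto f(t)$ is onto. The vertices of the simplex are distinct, so these functionals can be chosen independently. By Sard's theorem, for almost every choice of functionals, $\xi$ has no zero on any simplex of dimension less than $d$. Fix such a choice.

Second, $f$ is affine in each variable separately. Let $k=d$, and let $b$ be a regular value of $f$ close to $0$. The system $f(t)=b$ consists of $d$ equations of multidegree at most $(1,\ldots,1)$. By B\'ezout's theorem for $(\mathbb{P}^1)^d$, it has at most $d!$ nondegenerate solutions. Hence the degree of $f/|f|$ on the boundary of the cube has absolute value at most $d!$.

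The boundary of the cube maps to the boundary of the simplex with degree $\pm1$. So, up to sign, this degree is the value on the simplex of the obstruction cocycle of $\xi$. The dual of $\mathcal{E}'$ is isomorphic to the pullback of $\mathcal{E}$, so this cocycle represents the pullback of the Euler class of $\mathcal{E}$. Evaluating it on $z'$ gives the desired bound.
\end{proof}

\section{The Euler number of a reflection matrix}\label{sec:euler}

In this section we prove Theorem \ref{thm:main}. Let $B$ be a reflection matrix for $L$, viewed as a form on $U=\R^V$ with basis $\{e_v\}$. After rescaling the basis we may assume $B_{vv}=1$. The reflections
\[ s_v(y)=y-2B(y,e_v)e_v\]
preserve $B$, and $s_u$ commutes with $s_v$ when $uv$ is an edge. Thus $W$ acts on $U$, and $(X\times U)/\Gamma$ is a flat bundle over $M_L$.

For each facet $\sigma$, the vectors $e_v$, $v\in\sigma$, are an orthonormal basis of a positive $d$-plane $E_\sigma$. Fix an oriented positive $d$-plane $P$, and let $p_v=\Pi_Pe_v$. By Observation \ref{obs:planes}, $(p_v)_{v\in\sigma}$ is a basis of $P$. Let $\epsilon_\sigma=\pm1$ be the sign of this basis. Choose $\eta\in P$ so that in all the expansions
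\[ \eta=\sum_{v\in\sigma}\eta^\sigma_v\,p_v\]
every coefficient is nonzero, and let $J_\sigma=\{v\in\sigma:\eta^\sigma_v<0\}$.

\begin{prp}\label{prp:euler}
The flat bundle $(X\times U)/\Gamma$ has an oriented positive subbundle $\mathcal{E}$ with
\[ e(\mathcal{E})=2^{n-d}\sum_{\sigma}\epsilon_\sigma(-1)^{|J_\sigma|},\]
where the sum is over the facets of $L$.
\end{prp}

\begin{proof}
For $x$ in the chamber $C$, define
\[ D_x(y)=y-\sum_{v\in V}(1-x_v)B(y,e_v)e_v, \qquad \mathcal{E}_x=\{y\in U: D_x(y)\in P\},\]
and let $\xi_x$ be the functional $y\mapsto B(\eta,D_xy)$ on $\mathcal{E}_x$.

Suppose $x\in[0,1]^\sigma$. Then $D_x$ multiplies $e_v$ by $x_v$ for $v\in\sigma$, and it fixes $E_\sigma^\perp$. By Observation \ref{obs:planes}, $P$ is the graph of a linear map $\psi:E_\sigma\to E_\sigma^\perp$. Therefore
\begin{equation}\label{eq:graph}
\mathcal{E}_x=\{a+\psi(D_xa): a\in E_\sigma\}.
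\end{equation}
So $\mathcal{E}_x$ has dimension $d$ and varies continuously with $x$. It is also positive. Indeed, let $y=a+\psi(D_xa)$ with $a\neq0$. If $D_xa=0$, then $y=a$ is a positive vector. Otherwise $D_xy$ is a nonzero vector of $P$, and $B(y,y)\geq B(D_xy,D_xy)>0$.

Write $a=\sum_{v\in\sigma}a_ve_v$. Since $D_xy\in P$, we have $B(p_v,D_xy)=B(e_v,D_xy)=x_va_v$, so
\begin{equation}\label{eq:section}
\xi_x(y)=\sum_{v\in\sigma}\eta_v^\sigma\,x_v\,a_v.
\end{equation}

If $x_v=0$, then $e_v\in\mathcal{E}_x$ and $\xi_x(e_v)=0$. Hence $s_v$ preserves both $\mathcal{E}_x$ and $\xi_x$. It follows that $\mathcal{E}$ and $\xi$ extend $W$-equivariantly from $C$ to $X$.

Orient every positive $d$-plane by projecting it to $P$. The space of such planes is connected, so each element of $W$ either preserves all these orientations or reverses them all. The generator $s_v$ reverses them, since it acts as a reflection on $E_\sigma$ for $\sigma\ni v$. The elements of $\Gamma$ have even length, so $\mathcal{E}$ descends to an oriented bundle over $M_L$, and $\xi$ descends to a section of its dual.

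It remains to count the zeros of $\xi$. The translates of $[0,1]^\sigma$ by the subgroup $\langle s_v: v\in\sigma\rangle$ form a cube $[-1,1]^\sigma$ of $X$. Each $s_v$ changes the signs of $x_v$ and $a_v$, so \eqref{eq:graph} and \eqref{eq:section} hold on this whole cube. Thus $\xi$ vanishes only at its center, where the Jacobian in the coordinates $x_v$ and $a_v$ is the diagonal matrix with entries $\eta_v^\sigma$. The coordinates $x_v$ are positively oriented, and the coordinates $a_v$ have sign $\epsilon_\sigma$. So the zero has index $\epsilon_\sigma(-1)^{|J_\sigma|}$.

Each generator of $W$ reverses the orientations of both $X$ and $\mathcal{E}$, so every translate of this cube has a zero of the same index. There are $2^{n-d}$ such cubes in $M_L$.
\end{proof}

The sum in Proposition \ref{prp:euler} has the form of the signature of a multi-fan in the sense of Hattori and Masuda \cite{HM}; compare \cite{LR}. We now show that for an obtuse matrix we get an ordinary fan. We state this for manifolds, as it will later let us recognize a sphere.

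\begin{lem}[Obtuse matrices give fans]\label{lem:fan}
Let $L$ be a flag triangulation of a closed $(d-1)$-manifold, $d\geq2$, with an obtuse reflection matrix. Then $L$ is a sphere, and the cones spanned by the sets $\{p_v: v\in F\}$, $F\in L$, form a complete simplicial fan in $P$.
\end{lem}

\begin{proof}
Let $y=\sum a_ve_v$ and $y'=\sum a_v'e_v$, where $a$ and $a'$ are nonnegative vectors, each supported on a face of $L$. Then $B(y,y)=|a|^2$ and $B(y',y')=|a'|^2$, while $B(y,y')\leq a\cdot a'$ because $B$ is obtuse. Hence
\[ B(y-y',y-y')\geq|a-a'|^2.\]
If $\Pi_Py=\Pi_Py'$, then $y-y'\in P^\perp$ and the left side is nonpositive, so $a=a'$.

Thus $a\mapsto\sum a_vp_v$ is injective on the cone over $L$. It induces a continuous injection of the closed manifold $L$ into the unit sphere of $P$. By invariance of domain, this is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
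By Propositions \ref{prp:bound} and \ref{prp:euler},
\begin{equation}\label{eq:combined}
d!\,\|M_L\|\geq 2^{n-d}\,\Bigl|\sum_\sigma\epsilon_\sigma(-1)^{|J_\sigma|}\Bigr|.
\end{equation}
If the number of facets is odd, the sum is odd. This proves (b).

Now suppose $B$ is obtuse. By Lemma \ref{lem:fan} all the signs $\epsilon_\sigma$ are equal. Let $F$ be a face, and push a relative interior point of its cone slightly in the direction $\eta$. The new point lies in exactly one maximal cone, namely that of the facet $\sigma\supseteq F$ for which $\eta^\sigma_v>0$ for all $v\in\sigma\setminus F$. In other words, the boolean intervals $[J_\sigma,\sigma]$ partition the faces of $L$. Observation \ref{obs:chi} now gives
\[ \chi(M_L)=2^n\sum_\sigma(-1/2)^{|J_\sigma|}(1/2)^{d-|J_\sigma|}=2^{n-d}\sum_\sigma(-1)^{|J_\sigma|},\]
and (a) follows from \eqref{eq:combined}.
\end{proof}

\section{Constructing reflection matrices}\label{sec:examples}

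We now show that every sphere in $\mathcal{C}$ has an obtuse reflection matrix.

\subsection{Joins and edge subdivisions}

The $0$-sphere has the obtuse reflection matrix $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$, and a direct sum of obtuse reflection matrices is an obtuse reflection matrix for the join.

To \emph{subdivide} an edge $uv$ of a flag complex, we delete this edge from the graph and add a vertex $w$ adjacent to $u$, to $v$, and to their common neighbors.

\begin{lem}[Edge subdivision]\label{lem:subdivide}
If a flag sphere has an obtuse reflection matrix, then so does each of its edge subdivisions.
\end{lem}

\begin{proof}
Normalize $B$ to have unit diagonal. Enlarge $U$ by a vector $g$ orthogonal to $U$ with $B(g,g)=-1$, and put
\[ e_u'=e_u+\tfrac45g,\qquad e_v'=e_v+\tfrac45g,\qquad e_w'=e_u+e_v+\tfrac54g.\]
Let $e_t'=e_t$ for all other vertices $t$. Then $e_u'$ and $e_v'$ have square $9/25$, and $e_w'$ has square $7/16$. Moreover,
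\[ B(e_u',e_w')=B(e_v',e_w')=0,\qquad B(e_u',e_v')=-16/25.\]
For any other vertex $t$ we have $B(e_w',e_t')=B_{ut}+B_{vt}$. This is nonpositive, and it vanishes if $t$ is a common neighbor of $u$ and $v$. The remaining products are unchanged.

The Gram matrix of the new vectors has at most $d$ positive eigenvalues, since the enlarged form has $d$. It has at least $d$, since the vectors of a facet are positive and pairwise orthogonal.
\end{proof}

\subsection{The twelve-vertex sphere}

Let $T$ be the flag complex with vertices $i\in\Z/9$ and $w_j$, $j\in\Z/3$, whose \emph{non-edges} are the following $21$ pairs:
\begin{equation}\label{eq:T}
\{i,i+1\},\qquad \{w_j,w_{j+1}\},\qquad \{i,w_j\}\ \mbox{ with } i\equiv j \!\!\pmod 3.
\end{equation}
The group $\Z/9$ acts on $T$ by translating indices, with two orbits of vertices. The link of $w_0$ is the octahedron with antipodal pairs $\{1,2\}$, $\{4,5\}$, $\{7,8\}$. The link of $0$ is the $2$-sphere with the twelve triangles
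\[ 257,\ 357,\ 25w_1,\ 35w_1,\ 36w_1,\ 26w_1,\qquad 247,\ 246,\ 47w_2,\ 46w_2,\ 36w_2,\ 37w_2.\]
(The first six and the last six form discs with common boundary $2,7,3,6$.) So $T$ is a closed $3$-manifold. It has $45$ edges, and hence $\gamma_2(T)=1$.

\begin{prp}\label{prp:T}
The complex $T$ has an obtuse reflection matrix. In particular, it is a $3$-sphere.
\end{prp}

\begin{proof}
Let $B$ have unit diagonal, let its entries on the three kinds of non-edges in \eqref{eq:T} be $-4$, $-4$, and $-3$, respectively, and let all other entries be zero. We diagonalize $B$ using the action of $\Z/9$. Let $\zeta=e^{2\pi\sqrt{-1}/9}$ and
\[ \lambda_k=1-8\cos(2\pi k/9).\]

If $3\nmid k$, then $\sum_i\zeta^{ki}e_i$ is an eigenvector with eigenvalue $\lambda_k$. Since $\cos40^\circ>\cos80^\circ>1/8$, this is negative for $k=\pm1,\pm2$. It is positive for $k=\pm4$.

If $3\mid k$, then the unit vectors $\frac13\sum_i\zeta^{ki}e_i$ and $\frac1{\sqrt3}\sum_j\zeta^{kj}e_{w_j}$ span an invariant plane, on which $B$ acts by
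\[ \begin{pmatrix}\lambda_k&-3\sqrt3\\-3\sqrt3&\lambda_k\end{pmatrix}.\]
Note that $5<3\sqrt3<7$. For $k=0$ the eigenvalues are $-7\pm3\sqrt3$, both negative. For each of $k=\pm3$ they are $5\pm3\sqrt3$, one of each sign.

In all, $B$ has four positive and eight negative eigenvalues. The last claim follows from Lemma \ref{lem:fan}.
\end{proof}

Together with Lemma \ref{lem:subdivide} and Theorem \ref{thm:main}(a), this gives the inequality in Theorem \ref{thm:class}. Since $\chi(M_T)=2^8$, we get $\|M_T\|\geq 256/24=32/3$. This completes the proof of Theorem \ref{thm:class}.

\section{Three-spheres with few vertices}\label{sec:small}

We now turn to Theorem \ref{thm:small}. By a \emph{square} we mean an induced $4$-cycle. Recall that in a flag complex, links are induced subcomplexes and are themselves flag. Let $Q$ be the join of two pentagons. It lies in $\mathcal{C}$ and has $\gamma_2(Q)=1$, so $\|M_Q\|>0$.

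\begin{lem}[Edges in no square]\label{lem:nosquare}
Let $xy$ be an edge of a flag $3$-sphere $L$ that lies in no square. Then $L$ has a simplicial map of degree $\pm1$ either to $Q$, or to a flag $3$-sphere with fewer vertices and the same value of $\gamma_2$.
\end{lem}

\begin{proof}
The link of $xy$ is an induced cycle of length at least four. If the length is four, contract the edge. The result is a flag $3$-sphere \cite{LN} with one vertex and five edges fewer, so $\gamma_2$ is unchanged.

Otherwise, map this cycle onto the first pentagon of $Q$ by contracting some of its edges. Divide the remaining vertices into five classes: $\{x\}$, $\{y\}$, the other neighbors of $y$, the vertices adjacent to neither, and the other neighbors of $x$. Send these classes, in order, to the vertices of the second pentagon. Since $xy$ lies in no square, there is no edge between the third class and the fifth, so the map is simplicial. A facet of $Q$ that contains the image of $xy$ is the image of exactly one facet of $L$, so the degree is $\pm1$.
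\end{proof}

\begin{prp}\label{prp:classify}
Let $L$ be a flag $3$-sphere with $n\leq12$ vertices and $\gamma_2(L)>0$, in which every edge lies in a square. Then $L$ is isomorphic to $T$.
\end{prp}

\begin{proof}
We have $n\geq8$ and $f_1\geq5n-15$, so the average number of non-neighbors of a vertex is at most $n-11+30/n<4$. Choose a vertex $v$ whose set $N$ of non-neighbors has at most three elements, and let $S=\lk(v)$. The complement of the star of $v$ is an open ball that retracts onto the subcomplex induced by $N$, so this subcomplex is nonempty and connected. If $|N|=1$, then $L$ is a suspension and $\gamma_2(L)=0$. So $|N|\geq2$.

We will use the following remark. Let $x\in N$, and suppose $t$ is an interior vertex of a disc contained in $S\cap\lk(x)$. Then $\lk(t)$ contains the suspension of the cycle $\lk_S(t)$ with poles $v$ and $x$, and so equals it. Thus
\begin{equation}\label{eq:interior}
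\mbox{every neighbor of $t$ other than $v$ and $x$ lies in the disc.}
\end{equation}

Suppose some $x\in N$ has just one neighbor $y$ in $N$. Deleting $y$ from $\lk(x)$ leaves a disc in $S$, whose interior vertices are the neighbors of $x$ that are neither equal nor adjacent to $y$. If $x,y,t',t$ is a square, then $t$ is such a vertex and $t'$ is outside the disc. By \eqref{eq:interior}, $t'=v$, which is not adjacent to $y$. This contradiction shows that $N=\{x,y,z\}$ is a triangle, and so $S$ has at most eight vertices.

Let $\lk(xyz)=\{a,b\}$. Deleting $x$ from the cycle $\lk(yz)$ leaves an induced path $P_x$ in $S$ from $a$ to $b$, with at least one interior vertex. Define $P_y$ and $P_z$ similarly. The three paths have no common vertices except $a$ and $b$. Deleting $y$ and $z$ from $\lk(x)$ leaves a disc $\Delta_x\subseteq S$ bounded by $P_y\cup P_z$, which contains no interior vertex of $P_x$. Define $\Delta_y$ and $\Delta_z$ similarly. These three discs tile $S$.

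Let $y,z,t',t$ be a square. Then $t\in\Delta_y\setminus P_x$ and $t'\in\Delta_z\setminus P_x$. By \eqref{eq:interior}, neither is an interior vertex of its disc. So $tt'$ is an edge of $\Delta_x$ joining interior vertices of $P_z$ and $P_y$. We call such an edge a \emph{chord}. By symmetry each of the three discs has a chord, and it separates $a$ from $b$ in that disc. Note that three chords cannot form a triangle, since it would be a face of $S$ lying in none of the discs. It follows that the three paths have at least four interior vertices in all.

The vertex $a$ has at least four neighbors in $S$, and only three of them lie on the paths. So $a$ is adjacent to an interior vertex of one of the discs, and so is $b$. Because of the chords, these two vertices are distinct. We have now found all eight vertices of $S$, and after relabeling,
\[ P_x=(a,e,f,b),\qquad P_y=(a,c',b),\qquad P_z=(a,c,b).\]

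The chord of $\Delta_x$ is $cc'$, so $\Delta_x$ consists of the faces $acc'$ and $bcc'$. Each of $c$ and $c'$ is adjacent to $e$ or $f$, and neither $e$ nor $f$ is adjacent to both $c$ and $c'$. Reversing the paths if necessary, we may assume that $ce$ and $c'f$ are edges while $cf$ and $c'e$ are not. Then $\Delta_y$ is the union of the face $ace$ and a disc bounded by the square $c,e,f,b$. Likewise $\Delta_z$ is the union of the face $bc'f$ and a disc bounded by the square $c',f,e,a$. Each of these two smaller discs must have an interior vertex, say $u$ and $u'$, respectively. As there are no other vertices, each of $u$ and $u'$ is adjacent to all four corners of its square.

This determines $L$. Label $v,y,c',e,b,a,f,c,z$ by $0,1,\ldots,8$, and label $x,u',u$ by $w_0,w_1,w_2$. The non-edges are then exactly those in \eqref{eq:T}.
\end{proof}

In particular, Proposition \ref{prp:classify} and Lemma \ref{lem:nosquare} identify our $T$ with the twelve-vertex minimal sphere of \cite{Mil}.

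\begin{proof}[Proof of Theorem \ref{thm:small}]
Davis and Okun \cite{DO} proved that $\gamma_2\geq0$ for every flag $3$-sphere, so our hypothesis means $\gamma_2(L)>0$. Apply Lemma \ref{lem:nosquare} as long as possible. We arrive either at $Q$ or at a sphere in which every edge lies in a square, and the latter is $T$ by Proposition \ref{prp:classify}. Thus $L$ has a map of degree $\pm1$ to $Q$ or to $T$. The result follows from Theorem \ref{thm:class} and Lemma \ref{lem:degree}.
\end{proof}

\section{Further questions}\label{sec:further}

The proof of Theorem \ref{thm:small} uses the bound on the number of vertices only to find a map to $Q$ or $T$. By Theorem \ref{thm:class} and Lemma \ref{lem:degree}, a flag $3$-sphere of any size whose Davis manifold violates \eqref{eq:question} has no map of nonzero degree to either of these spheres. We do not know whether a flag $3$-sphere with $\gamma_2>0$ can avoid both.

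It is also natural to ask which flag spheres have an obtuse reflection matrix. By Lemma \ref{lem:fan}, such a sphere must be realizable as a complete fan. Does the boundary of every flag simplicial polytope have one? If so, Theorem \ref{thm:main} would give the stronger form of Gromov's question for all of their Davis manifolds.

Finally, we have not tried to optimize the constant $d!$. For a join of $d/2$ cycles of length at least five, $M_L$ is a product of hyperbolic surfaces, and $\|M_L\|\geq 2^{d/2}|\chi(M_L)|$ by \cite{Gr82}. It would be interesting to know the best constant for the class $\mathcal{C}$, and the exact value of $\|M_T\|$.

\end{document}
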